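\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.4in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title[A short proof of a Lindstr\"om theorem]{A short proof of the Lindstr\"om theorem for intuitionistic first-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olkhovikov, Badia and Zoghifard proved that six versions of intuitionistic first-order logic have no proper extension that is compact, has the Tarski union property and is preserved under asimulations. We give a short, self-contained proof for all six. Its main step uses compactness to form a limit of a sequence of expansions of a Kripke model. Types are then realized by letting the $n$-th expansion name their first $n$ formulas.

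\medskip
\noindent\emph{Math subject classification:} Primary 03C95; Secondary 03B55.
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om showed in 1969 that classical first-order logic cannot be strengthened without losing compactness or the L\"owenheim--Skolem property \cite{lin}. He later found other characterizations, one of them in terms of unions of elementary chains \cite{lin2}. This Tarski union property has proved well suited to logics with a Kripke semantics. Otto and Piro \cite{otto} combined it with compactness and bisimulation invariance to characterize modal logic with a global modality and the guarded fragment. Enqvist \cite{enqvist} treated modal logics over Horn classes of frames, and Zoghifard and Pourmahdian \cite{zopo} treated first-order modal logic. A recent account of the modal results is given in \cite{otto26}.

For intuitionistic logic, the place of bisimulations is taken by asimulations \cite{o1}. Badia and Olkhovikov \cite{baok} obtained a Lindstr\"om theorem in the propositional case. Olkhovikov, Badia and Zoghifard \cite[Theorem 1]{obz} extended it to first-order logic, with or without equality and with or without constant domains. Theirs is the only proof of this theorem known to us. Most of it goes into the construction of saturated models. One writes down a theory describing witnesses for three kinds of types and checks its finite satisfiability for each kind. One then embeds the original model into a quotient of a model of that theory, and follows each kind of witness through the construction.

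The present paper replaces this construction with a single statement, Proposition \ref{P:limit}: every sequence $\M_0,\M_1,\ldots$ of expansions of a tree model $\M$ has a limit that extends $\M$ and respects whatever is true, or false, in almost all $\M_n$. Finite satisfiability is now automatic. To realize a type, we let two new letters denote in $\M_n$ the conjunction of its members and the disjunction of its non-members among the first $n$ formulas. No witness has to be chosen or tracked, and only types of the intuitionistic language itself have to be realized.

The general plan, which is to saturate along a chain and then read off an asimulation, is that of \cite{otto,baok,obz}. From \cite{obz} we also take the letters that name worlds and elements, the recursion along a tree, the passage to a quotient, and the bounding of a type by two letters. Lemmas \ref{L:hm}--\ref{L:basic} and the closing compactness argument have counterparts there. The use of a sequence of approximations imitates the classical proof that countably incomplete ultrapowers are $\omega_1$-saturated \cite[Theorem 6.1.1]{ck}. None of these results is assumed below.

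Section \ref{S:standard} describes the six logics, together with asimulations, types and unravellings. Section \ref{S:abstract} recalls abstract intuitionistic logics. The theorem is stated and proved in Section \ref{S:main}, and Section \ref{S:conclusion} contains some final remarks.

\section{The standard intuitionistic logics}\label{S:standard}

\subsection{Preliminaries}

A signature consists of predicate letters of positive arity and individual constants. A Kripke $\Theta$-model $\M$ consists of:
\begin{itemize}
\item a non-empty partially ordered set $(W,\le)$ of worlds;
\item classical $\Theta$-structures $\mathfrak A_w$, for $w\in W$, with non-empty and pairwise disjoint domains $A_w$;
\item homomorphisms $\mathbb H_{wv}\colon\mathfrak A_w\to\mathfrak A_v$, for $w\le v$, called \emph{transitions}, such that $\mathbb H_{ww}$ is the identity and $\mathbb H_{vu}\circ\mathbb H_{wv}=\mathbb H_{wu}$.
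\end{itemize}
If $\bar a$ is a tuple from $A_w$ and $w\le v$, we write $\bar a^v$ for its image under $\mathbb H_{wv}$. For a model called $\N$ we write $U$, $\mathfrak B_u$, $B_u$ in place of $W$, $\mathfrak A_w$, $A_w$.

Atomic formulas are evaluated at $w$ in $\mathfrak A_w$, and the equality symbol $\equiv$, if present, denotes identity. The symbols $\bot,\wedge,\vee,\exists$ have their classical clauses at $w$. Further, $(\varphi\to\psi)(\bar a)$ holds at $w$ iff $\psi(\bar a^v)$ holds at every $v\ge w$ at which $\varphi(\bar a^v)$ holds, and $\forall y\,\varphi(\bar a,y)$ holds at $w$ iff $\varphi(\bar a^v,b)$ holds at $v$ for all $v\ge w$ and $b\in A_v$. These formulas are \emph{persistent}: what holds of $\bar a$ at $w$ holds of $\bar a^v$ at every $v\ge w$.

The family $StIL$ of \emph{standard intuitionistic logics} has six members. The logics $\mathsf{IL}$ and $\mathsf{CD}$ lack equality, and their models have, respectively, arbitrary and surjective transitions. The logics $\mathsf{IL}^\equiv$, $\mathsf{CD}^\equiv$, $\mathsf{In}^\equiv$ and $\mathsf{Bi}^\equiv$ have equality, and their models have, respectively, arbitrary, surjective, injective and bijective transitions. \emph{We fix $\LL'\in StIL$, and from now on ``model'' means a model of the kind that $\LL'$ admits.}

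We write $\M\subseteq\N$ if $W$ is a subset of $U$ with the induced order, each $\mathfrak A_w$ is a substructure of $\mathfrak B_w$, and the transitions of $\M$ are restrictions of those of $\N$. Expansions, reducts $\M\rest\Theta$ and unions of chains of models are again models. So is the \emph{generated submodel} $[\M,w]$, the restriction of $\M$ to the worlds $v\ge w$. For $\bar a$ from $A_w$ and new constants $\bar c$, we let $([\M,w],\bar c/\bar a)$ be the expansion of $[\M,w]$ in which $\bar c$ denotes $\bar a^v$ at each world $v$.

\subsection{Asimulations}

A \emph{position} in a model is a pair $(w;\bar a)$, where $\bar a$ is a possibly empty tuple from the domain at $w$. When two models are compared, we take copies with disjoint sets of worlds.

\begin{definition}
An \emph{$\LL'$-asimulation} between two $\Theta$-models is a relation $Z$ that links positions of either model to positions of the same length in the other, such that whenever $(w;\bar a)\mathrel Z(v;\bar b)$:
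\begin{itemize}
\item (atom) every atomic $\LL'(\Theta)$-formula true of $\bar a$ at $w$ is true of $\bar b$ at $v$;
\item (s-back) for every $t\ge v$ there is $u\ge w$ such that $Z$ links $(u;\bar a^u)$ and $(t;\bar b^t)$ in both directions;
\item (obj-forth) for every $a$ at $w$ there is $b$ at $v$ with $(w;\bar aa)\mathrel Z(v;\bar bb)$;
\item (obj-back) for all $t\ge v$ and $b$ at $t$ there are $u\ge w$ and $a$ at $u$ with $(u;\bar a^ua)\mathrel Z(t;\bar b^tb)$.
\end{itemize}
It is an asimulation \emph{from $(\M_1,w_1)$ to $(\M_2,w_2)$} if it links $w_1$ to $w_2$, both taken with the empty tuple.
\end{definition}

\subsection{Intuitionistic types}

In this subsection $\Theta$ is finite. For each $k$, fix an enumeration in order type $\omega$ of the set $F_k$ of $\LL'(\Theta)$-formulas with free variables among $x_1,\ldots,x_k$. The \emph{type} $\tp_\M(w,\bar a)$ of a $k$-tuple $\bar a$ is the set of formulas in $F_k$ that hold of $\bar a$ at $w$.

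Let $p\subseteq F_{k+1}$, and write $\bar x,y$ for $x_1,\ldots,x_{k+1}$. Among the first $n$ formulas of $F_{k+1}$, let $p_n^+$ be the conjunction of those in $p$, and let $p_n^-$ be the disjunction of those not in $p$. The empty conjunction is $\bot\to\bot$ and the empty disjunction is $\bot$.

\begin{definition}
Let $\M\subseteq\N$ be $\Theta$-models. We call $\N$ \emph{saturated over} $\M$ if the following hold for all $k$, $p\subseteq F_{k+1}$, $w\in W$ and $\bar a\in A_w^k$:
\begin{itemize}
\item[(S$\exists$)] if $\M,w\models(\exists y\,p_n^+)(\bar a)$ for all $n$, then $p\subseteq\tp_\N(w,\bar ab)$ for some $b\in B_w$;
\item[(S$\forall$)] if $\M,w\not\models(\forall y(p_n^+\to p_n^-))(\bar a)$ for all $n$, then $p=\tp_\N(u,\bar a^ub)$ for some $u\ge w$ in $\N$ and some $b\in B_u$.
\end{itemize}
A model is \emph{saturated} if it is saturated over itself.
\end{definition}

\begin{lemma}\label{L:hm}
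Between two saturated $\Theta$-models, the relation $Z$ defined in both directions by
\[
(w;\bar a)\mathrel Z(v;\bar b)\iff\tp(w,\bar a)\subseteq\tp(v,\bar b)
\]
is an $\LL'$-asimulation.
\end{lemma}

\begin{proof}
Let $\tp(w,\bar a)\subseteq\tp(v,\bar b)$. Condition (atom) is clear. Given $a$ at $w$, put $p=\tp(w,\bar aa)$. Each $\exists y\,p_n^+$ belongs to $\tp(w,\bar a)$, hence to $\tp(v,\bar b)$, so (S$\exists$) gives (obj-forth).

Given $t\ge v$ and $b$ at $t$, put $p=\tp(t,\bar b^tb)$. No formula $\forall y(p_n^+\to p_n^-)$ belongs to $\tp(v,\bar b)$, hence none belongs to $\tp(w,\bar a)$. By (S$\forall$) there are $u\ge w$ and $a$ at $u$ with $\tp(u,\bar a^ua)=p$. This gives (obj-back). It also gives $\tp(u,\bar a^u)=\tp(t,\bar b^t)$, and (s-back) follows because the domain at $t$ is non-empty.
\end{proof}

\subsection{Unravellings and congruences}

A \emph{tree model} has a least world, its \emph{root}, and the predecessors of each of its worlds form a finite chain. The \emph{unravelling} of $\M$ around $w$ is the tree model whose worlds are the finite sequences $w=w_0\le\dots\le w_k$, ordered by extension. Such a sequence carries a copy of $\mathfrak A_{w_k}$, and the transitions are copied from $\M$.

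Suppose that $\LL'$ lacks equality. A binary letter $E$ is a \emph{congruence} on $\M$ if at each world it denotes an equivalence relation respected by all the predicates. We then obtain $\M/E$ by replacing each $\mathfrak A_w$ with its quotient. The transitions preserve $E$, so they pass to the quotients, and surjective ones remain surjective. Thus $\M/E$ is a model, and $E$ denotes identity in it.

\begin{lemma}\label{L:proj}
There are $\LL'$-asimulations in both directions between $(\M,w)$ and each of the following: $([\M,w],w)$; the unravelling of $\M$ around $w$, taken at its root; and $(\M/E,w)$, if $\LL'$ lacks equality and $E$ is a congruence on $\M$.
\end{lemma}

\begin{proof}
Let $\pi$ be, respectively, the inclusion in $\M$, the last-entry map to $\M$, or the quotient map from $\M$. In each case $\pi$ maps the worlds above $u$ onto the worlds above $\pi u$, and the domain at $u$ onto the domain at $\pi u$. It commutes with transitions, and it preserves and reflects atomic $\LL'$-formulas. Link every $(u;\bar b)$ with $(\pi u;\pi\bar b)$ in both directions. Then (atom) holds. In the other three conditions, answer a world or element of the source of $\pi$ by its image, and one of the target by a preimage above, or at, the current world.
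\end{proof}

\section{Abstract intuitionistic logics and their properties}\label{S:abstract}

We recall what is needed from \cite[Section 4]{obz}. An \emph{abstract intuitionistic logic} $\LL$ extending $\LL'$, written $\LL'\sqsubseteq\LL$, assigns to each signature $\Theta$ a set $\LL(\Theta)$ of sentences, and says which of them hold at each pointed $\Theta$-model $(\M,w)$. It has the same models as $\LL'$ and contains the sentences of $\LL'$ with their usual meaning. Pointed models that satisfy the same sentences are \emph{$\LL$-equivalent}. The following conditions are imposed.
\begin{itemize}
\item (Occurrence) Each sentence $\varphi$ has a finite signature $\Theta_\varphi$ such that $\varphi\in\LL(\Theta)$ iff $\Theta_\varphi\subseteq\Theta$.
\item (Isomorphism, Renaming, Expansion) Truth is invariant under isomorphisms, under renamings of symbols, and under expansions of the model.
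\item (Propositional closure) $\LL(\Theta)$ is closed under $\wedge,\vee,\to$, with the Kripke clauses.
\item (Quantifier closure) For $c\notin\Theta$ and $\varphi\in\LL(\Theta\cup\{c\})$ there are sentences $\exists c\,\varphi$ and $\forall c\,\varphi$ in $\LL(\Theta)$. The first holds at $(\M,w)$ iff $\N,w\models\varphi$ for some $a\in A_w$ and some $\N\in(\M,w)\boxplus(c/a)$. We shall not need the second.
\end{itemize}
The operation $\boxplus$ is part of the data of $\LL$. Let $(\M,w)\oplus(\bar c/\bar a)$ be the set of $(\Theta\cup\{\bar c\})$-models $\N$ such that $[\M,w]\subseteq\N\rest\Theta\subseteq\M$ and $\bar c$ denotes $\bar a$ at $w$. Then $(\M,w)\boxplus(\bar c/\bar a)$ is a non-empty subset of this set, closed within it under $\LL$-equivalence at $w$. For the standard logics, $\boxplus$ is $\oplus$.

The two logics are \emph{expressively equivalent}, written $\LL'\bowtie\LL$, if $\boxplus=\oplus$ and each sentence $\varphi$ of $\LL$ holds at the same pointed models as some sentence of $\LL'(\Theta_\varphi)$.\footnote{In \cite{obz} the latter sentence is also asked to mention every symbol of $\Theta_\varphi$. This is arranged by adding valid conjuncts. The exception is when equality is absent and $\Theta_\varphi$ consists of constants only. Then no sentence of $\LL'(\Theta_\varphi)$ mentions a constant, and the requirement has to be dropped.}

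By an \emph{$\LL(\Theta)$-formula} $\varphi(\bar x)$ we mean a sentence of $\LL(\Theta\cup\{\bar c\})$ whose new constants $\bar c$ are written as variables. We let $\M,w\models\varphi(\bar a)$ stand for $([\M,w],\bar c/\bar a),w\models\varphi$. By Renaming the choice of $\bar c$ does not matter, and for formulas of $\LL'$ this is the usual notion. We write $\M\preccurlyeq_\LL\N$ if $\M\subseteq\N$ and every position of $\M$ satisfies the same $\LL(\Theta)$-formulas in both models.

\begin{definition}
The logic $\LL$
\begin{itemize}
\item is \emph{preserved under $\LL'$-asimulations} if every sentence true at $(\M_1,w_1)$ is true at $(\M_2,w_2)$ whenever there is an $\LL'$-asimulation from the former to the latter;
\item is \emph{$\star$-compact} if a pair $(\Gamma,\Delta)$ of subsets of $\LL(\Theta)$ is satisfiable whenever all pairs of finite subsets $\Gamma_0\subseteq\Gamma$, $\Delta_0\subseteq\Delta$ are, where to satisfy a pair is to make all of its first set true and all of its second set false at one pointed model;
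\item has the \emph{Tarski union property} (TUP) if $\M_i\preccurlyeq_\LL\bigcup_j\M_j$ for every chain $\M_0\preccurlyeq_\LL\M_1\preccurlyeq_\LL\cdots$ and every $i$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:basic}
Let $\LL\sqsupseteq\LL'$ be preserved under $\LL'$-asimulations. Then:
\begin{enumerate}
\item the pointed models listed in Lemma \ref{L:proj} are $\LL$-equivalent to $(\M,w)$;
\item $\boxplus=\oplus$;
\item $\M,w\models(\exists y\,\varphi)(\bar a)$ iff $\M,w\models\varphi(\bar a,b)$ for some $b\in A_w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is immediate from Lemma \ref{L:proj}. Every $\N\in(\M,w)\oplus(\bar c/\bar a)$ has $[\N,w]=([\M,w],\bar c/\bar a)$. By Part 1, all these $\N$ are therefore $\LL$-equivalent at $w$ to $([\M,w],\bar c/\bar a)$. This gives Part 2, and it turns the clause for $\exists$ into Part 3.
\end{proof}

\section{The main result}\label{S:main}

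\subsection{Formulation of the main result}

\begin{theorem}[Olkhovikov, Badia and Zoghifard]\label{T:main}
Let $\LL'\in StIL$, and let $\LL\sqsupseteq\LL'$ be an abstract intuitionistic logic that is preserved under $\LL'$-asimulations, is $\star$-compact and has TUP. Then $\LL'\bowtie\LL$.
\end{theorem}

\subsection{Proof of the main result}

Let $\LL$ be as in the theorem. Given a sequence of models $\M_n$, we say that something is the case \emph{eventually} if it is the case in $\M_n$ for all but finitely many $n$.

\begin{proposition}\label{P:limit}
Let $\M$ be a tree $\Theta$-model, and let $\M_0,\M_1,\ldots$ be expansions of $\M$ to a signature $\Sigma$ that adds predicate letters to $\Theta$. There is a tree $\Sigma$-model $\N$ with $\M\subseteq\N\rest\Theta$ such that, for every $\LL(\Sigma)$-formula $\varphi$ and every position $(v;\bar a)$ of $\M$:
\begin{equation}\tag{$*$}\label{E:limit}
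\text{if $\varphi(\bar a)$ is eventually true (false) at $v$, then it is true (false) at $v$ in $\N$.}
\end{equation}
\end{proposition}

\begin{proof}
We may enlarge $\Sigma$ and take a reduct at the end. So assume that $\Sigma$ contains the following letters, with the same persistent interpretations in all the $\M_n$:
\begin{itemize}
\item a binary $E$, denoting identity;
\item for each $v\in W$ and $a\in A_v$, a unary $P_a$, denoting $\{a^t\}$ at worlds $t\ge v$ and $\emptyset$ elsewhere;
\item for each $v\in W$, a unary $Q_v$, denoting $A_t$ at worlds $t\not\le v$ and $\emptyset$ elsewhere.
\end{itemize}
Put $\alpha_v=\exists x\,P_a(x)$ for some $a\in A_v$, and $\beta_v=\exists x\,Q_v(x)$. In each $\M_n$, the sentence $\alpha_v$ holds exactly at the worlds $t\ge v$, and among these $\beta_v$ fails only at $v$.

\emph{Step 1: the model.} Say that a world $u$ of a $\Sigma$-model \emph{matches} $v\in W$ if every $\LL(\Sigma)$-sentence that is eventually true (false) at $v$ is true (false) at $u$. Let $r$ be the root of $\M$. Any finitely many of the requirements for matching $r$ are met by $(\M_n,r)$ for large $n$. So, by $\star$-compactness, some world $s$ of some model $\N$ matches $r$. By Lemma \ref{L:basic}.1 we may take $\N$ to be a tree model with root $s$.

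We may also assume that $E$ denotes identity in $\N$. If $\LL'$ has equality, this is already so, since $\forall xy(E(x,y)\leftrightarrow x\equiv y)$ holds at $s$. Otherwise, the usual equality axioms for $E$ hold at $s$. Then $E$ is a congruence, and Lemma \ref{L:basic}.1 lets us replace $\N$ by $\N/E$.

\emph{Step 2: the worlds.} Any world $u$ of $\N$ at which $\alpha_v$ holds and $\beta_v$ fails matches $v$. Indeed, if $\psi$ is eventually true at $v$, then $\alpha_v\to(\psi\vee\beta_v)$ is eventually true at $r$. If $\psi$ is eventually false at $v$, then $(\alpha_v\wedge\psi)\to\beta_v$ is eventually true at $r$. The implication in question thus holds at $s$, and we apply it at $u$.

We now define a monotone map $h\colon W\to U$ such that $h(v)$ matches $v$, by recursion along the tree. Put $h(r)=s$. If $v$ is an immediate successor of $t$, then $\alpha_v\to\beta_v$ fails at $t$ in every $\M_n$, so it fails at $h(t)$. Choose $h(v)\ge h(t)$ at which $\alpha_v$ holds and $\beta_v$ fails.

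If $h(t)\le h(v)$, then $\alpha_t$ persists from $h(t)$ to $h(v)$. So it is not eventually false at $v$, and $t\le v$. Hence $h$ is an order embedding.

\emph{Step 3: the elements.} The sentence $\forall xy(P_a(x)\wedge P_a(y)\to E(x,y))$ holds at $s$, so $P_a$ has at most one element at each world of $\N$. If $a\in A_v$, then $\exists x\,P_a(x)$ holds at $h(v)$. Let $g(a)$ be its unique witness there. For $\bar a=(a_1,\ldots,a_k)$ from $A_v$, consider the sentence
\[
\exists x_1\ldots\exists x_k\,\bigl(P_{a_1}(x_1)\wedge\dots\wedge P_{a_k}(x_k)\wedge\varphi(\bar x)\bigr).
\]
By Lemma \ref{L:basic}.3, it expresses $\varphi(\bar a)$ at $v$ in each $\M_n$, and it expresses $\varphi(g\bar a)$ at $h(v)$ in $\N$. Since $h(v)$ matches $v$, we obtain \eqref{E:limit} with $h(v)$ and $g\bar a$ on the side of $\N$.

Apply this to the atomic formulas of $\Theta\cup\{E\}$, whose truth does not depend on $n$. It follows that $g$ embeds $\mathfrak A_v$ into $\mathfrak B_{h(v)}\rest\Theta$. Next let $a\in A_v$ and $v\le t$, and apply it to $P_a(x)$ at $(t;a^t)$. It follows that $P_a$ holds of $g(a^t)$ at $h(t)$. By persistence $P_a$ also holds there of $g(a)^{h(t)}$, so $g(a^t)=g(a)^{h(t)}$. Thus $(g,h)$ is an isomorphism from $\M$ onto a submodel of $\N\rest\Theta$. Replace $\N$ by a copy for which $g$ and $h$ are inclusions.
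\end{proof}

\begin{proposition}\label{P:step}
If $\Theta$ is finite, every tree $\Theta$-model $\M$ has an extension $\M'\succcurlyeq_\LL\M$ that is a tree model and is saturated over $\M$.
\end{proposition}

\begin{proof}
For each $k$ and each $p\subseteq F_{k+1}$, add $(k+1)$-ary letters $R_p^+$ and $R_p^-$. Let $\M_n$ interpret them by the formulas $p_n^+$ and $p_n^-$, which is legitimate because these formulas are persistent. Take $\N$ from Proposition \ref{P:limit} and put $\M'=\N\rest\Theta$. The truth of an $\LL(\Theta)$-formula in $\M_n$ does not depend on $n$, so $\M\preccurlyeq_\LL\M'$ by \eqref{E:limit}.

Fix $p\subseteq F_{k+1}$, $w\in W$ and $\bar a\in A_w^k$. For each $m$, the sentences
\[
\forall\bar xy\,(R_p^+(\bar x,y)\to p_m^+)\qquad\text{and}\qquad\forall\bar xy\,(p_m^-\to R_p^-(\bar x,y))
\]
hold at $w$ in $\M_n$ for all $n\ge m$, hence also in $\N$. So, at any world $u\ge w$ of $\N$, a tuple that satisfies $R_p^+$ satisfies every formula in $p$, and a tuple that fails $R_p^-$ fails every formula in $F_{k+1}\setminus p$.

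The hypothesis of (S$\exists$) says that $\exists y\,R_p^+(\bar a,y)$ holds at $w$ in every $\M_n$. The hypothesis of (S$\forall$) says that $\forall y(R_p^+(\bar a,y)\to R_p^-(\bar a,y))$ fails at $w$ in every $\M_n$. In either case the same is so in $\N$ by \eqref{E:limit}, and a witness to this in $\N$ is as required.
\end{proof}

\begin{corollary}\label{C:sat}
If $\Theta$ is finite, every pointed $\Theta$-model is $\LL$-equivalent to a saturated one.
\end{corollary}

\begin{proof}
Let $\N_0$ be the unravelling of the given model. Iterating Proposition \ref{P:step}, we obtain a chain $\N_0\preccurlyeq_\LL\N_1\preccurlyeq_\LL\cdots$ in which $\N_{i+1}$ is saturated over $\N_i$. Let $\N$ be its union. By TUP, $\N_i\preccurlyeq_\LL\N$ for all $i$. In particular, by Lemma \ref{L:basic}.1, $\N$ at the root of $\N_0$ is $\LL$-equivalent to the given pointed model.

Any position of $\N$ lies in some $\N_i$. If it meets the hypothesis of (S$\exists$) or (S$\forall$) in $\N$, then it does so in $\N_i$. So there is a witness in $\N_{i+1}$, and this witness has the same type in $\N$.
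\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
We have $\boxplus=\oplus$ by Lemma \ref{L:basic}.2. Let $\varphi$ be a sentence of $\LL$, and work in the finite signature $\Theta=\Theta_\varphi$.

Suppose that $\M_1,w_1\models\varphi$ and that every $\LL'(\Theta)$-sentence true at $(\M_1,w_1)$ is true at $(\M_2,w_2)$. We claim that $\M_2,w_2\models\varphi$. By Corollary \ref{C:sat} we may take both models to be saturated. Lemma \ref{L:hm} then gives an asimulation from $(\M_1,w_1)$ to $(\M_2,w_2)$, and the claim follows by preservation.

Let $\Gamma$ be the set of $\LL'(\Theta)$-sentences that hold wherever $\varphi$ does. Suppose that $\M,w\not\models\varphi$, and let $\Delta$ be the set of $\LL'(\Theta)$-sentences false at $(\M,w)$. By the claim, $(\{\varphi\},\Delta)$ is unsatisfiable. By $\star$-compactness, some finite disjunction of members of $\Delta$ belongs to $\Gamma$, and this disjunction is false at $(\M,w)$. Hence $(\Gamma,\{\varphi\})$ is unsatisfiable. By $\star$-compactness again, some finite conjunction of members of $\Gamma$ implies $\varphi$. This conjunction is an $\LL'(\Theta)$-sentence equivalent to $\varphi$.
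\end{proof}

\section{Conclusion}\label{S:conclusion}

The proof also covers the equality-free logics of injective and of bijective models, which are defined in \cite{obz} but are not members of $StIL$. One only has to check that the quotient in Step 1 has injective transitions. It does, because in these two cases $\forall xy(E(x,y)\vee(E(x,y)\to\bot))$ holds in every $\M_n$, and hence in $\N$.

The Tarski union property was used only in Corollary \ref{C:sat}. Propositions \ref{P:limit} and \ref{P:step} hold for every $\star$-compact extension of $\LL'$ that is preserved under $\LL'$-asimulations. Whether another natural condition can replace TUP, as asked in \cite{obz}, is not settled here.

\end{document}
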